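\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\Sbep{\widehat{\mathbb E}}
\def\cSbep{\widehat{\mathcal E}}
\def\tE{\widetilde{\mathbb E}}
\def\Capc{\mathbb V}
\def\ep{\mathsf E}
\def\pr{\mathsf P}
\def\Lip{\operatorname{Lip}}
\def\dist{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf Sharp rates in Lindeberg's central limit theorem for martingale like sequences under sub-linear expectations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A quantitative form of Zhang's central limit theorem for martingale like sequences is proved for every G-normal limit $N(0,[r,1])$, $0\le r\le 1$. For Lipschitz test functions and $n$ comparable summands with bounded conditional third moments, the worst error is $n^{-1/2}(\log n)^{\theta(r)+o(1)}$. Here $\theta(r)=\max\{1/2,\,1-3/\gamma(r)\}$, and $\gamma(r)$ is an anomalous exponent of the G-heat equation. If $r>1/6$, or if $r>0$ and a higher moment is bounded, the exact order is $\sqrt{(\log n)/n}$. If $r=0$, it is $n^{-1/2}\log n$. For independent and identically distributed summands, the results improve Song's bound $n^{-1/2}\log n$ for every $r>0$, show that a logarithmic factor must remain in it, and improve Krylov's bound $n^{-1/6}$ for $r=0$.
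\end{abstract}

\section{Introduction and notations.}

Peng (2008) proved that normalized sums of independent and identically distributed (i.i.d.) random variables under a sub-linear expectation converge to a G-normal law $N(0,[r,1])$, where $r$ is the ratio of the lower to the upper variance. Zhang (2016) extended this to martingale like sequences satisfying a conditional Lindeberg condition. Zhang (2019) treated random vectors and relaxed the condition on the lower variances. These theorems give no rate.

Rates have been studied mainly for i.i.d.\ summands with a finite third moment and for Lipschitz test functions. Song (2020) obtained $n^{-\alpha/2}$ for $r>0$, with some $\alpha\in(0,1)$. Krylov (2020) obtained $n^{-1/6}$ for all $r$, and this is the best bound known to us for $r=0$. For $r>0$, Song (2026) recently proved the bound $n^{-1/2}\log n$ and left open whether the logarithm is optimal. Bounds of the same order are known for classical martingales (cf.\ R\"ollin (2018)).

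In this paper we prove an inequality which contains Zhang's central limit theorem and has the best possible power of the logarithm for each $r\in[0,1]$. The power is $1/2$ for $r\ge 1/6$, is less than $1$ for all $r>0$, and tends to $1$ as $r\to0$.

The reason can be described informally. Each of about $\log n$ spatial scales contributes an error $n^{-1/2}$ times the oscillation of the slope of the test function at that scale. The slope is bounded, so these oscillations are square summable along a nearly optimal path. This gives $\sqrt{\log n}$. A third moment also allows jumps $R$ times longer than the current scale, with weight $R^{-3}$. Such jumps reach places that the optimal path visits with probability only $R^{-\gamma}$. The choice $R^\gamma=\log n$ gives $(\log n)^{1-3/\gamma}$.

The results are stated in Section 2 for independent random variables and in Section 3 for martingale like sequences. Section 4 gives the inequalities on which the proofs rest. The upper and lower bounds are proved in Sections 5 and 6, and two auxiliary facts in the appendix.

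Our notation is that of Zhang (2016). Thus $\mathscr H$ is a linear space of real functions on $\Omega$, closed under composition with the class $C_{l,Lip}$ of functions whose local Lipschitz constants grow at most polynomially. The functional $\Sbep:\mathscr H\to[-\infty,\infty]$ is monotone, constant preserving, sub-additive and positively homogeneous. We put $\cSbep[X]=-\Sbep[-X]$ and $\Capc(A)=\inf\{\Sbep[X]: I_A\le X\in\mathscr H\}$. A sequence $\{X_k\}$ is independent if
$\Sbep[f(X_1,\ldots,X_k)]=\Sbep\big[\Sbep[f(x,X_k)]|_{x=(X_1,\ldots,X_{k-1})}\big]$
for all $k$ and all $f\in C_{l,Lip}$ for which the expectations are finite. Linear expectations and probabilities are written $\ep$ and $\pr$.

Let $\xi\sim N(0,[r,1])$ under $\tE$, and $G(q)=\frac12(q^+-rq^-)$. For bounded Lipschitz $\varphi$, the viscosity solution of the G-heat equation $u_t=G(u_{xx})$, $u(0,\cdot)=\varphi$, is
\begin{equation}\label{control}
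P_t\varphi(x):=\tE[\varphi(x+\sqrt t\,\xi)]=\sup_\sigma \ep\,\varphi\Big(x+\int_0^t\sigma_s\,dW_s\Big).
\end{equation}
Here $W$ is a classical Brownian motion, and the supremum is over all \emph{controls}, that is, progressively measurable processes with $r\le\sigma_s^2\le1$ (cf.\ Denis, Hu and Peng (2011)).

For $r>0$ we use the following result of Kamin, Peletier and V\'azquez (1991), in the form of Theorems 1.1 and 1.2 of Armstrong and Trokhimtchouk (2010). There are a number $\gamma=\gamma(r)>0$ and a bounded continuous function $\Phi>0$ such that $-t^{-\gamma/2}\Phi(x/\sqrt t)$ solves the G-heat equation. Moreover, for every continuous $f\ge0$, $f\not\equiv0$, with compact support, there is $c_f>0$ such that
\begin{equation}\label{selfsim}
-t^{\gamma/2}P_t(-f)(\sqrt t\,x)\to c_f\Phi(x)\quad\text{locally uniformly as }t\to\infty.
\end{equation}
We put $\gamma(0)=\infty$. By Appendix B,
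\begin{equation}\label{gammabounds}
\frac1{2\sqrt r}-1\le\gamma(r)\le\frac1r .
\end{equation}
So $\gamma<6$ if $r>1/6$, and $\gamma>6$ if $r<1/196$. For a moment order $p\ge3$, define
$$
\Lambda(L)=\begin{cases}
L^{1/2}, & r>0,\text{ and } p>3\text{ or }\gamma<6,\\
L^{1/2}\log L, & p=3,\ \gamma=6,\\
L^{1-3/\gamma}, & p=3,\ 6<\gamma<\infty,\\
L, & r=0.
\end{cases}
$$
The error is measured by
$$
\Delta(S)=\sup\big\{|\Sbep[\varphi(S)]-\tE[\varphi(\xi)]|:\ \varphi\text{ bounded},\ \Lip(\varphi)\le1\big\}.
$$
Positive constants $C,c,\epsilon_0$ depend only on $r$ and $p$, and $\|\cdot\|$ is the supremum norm.

\section{Rate of convergence for independent random variables.}

For independent $X_1,\ldots,X_n$, write $\overline\sigma_k^2=\Sbep[X_k^2]$, $\underline\sigma_k^2=\cSbep[X_k^2]$ and $B_n^2=\sum_{k\le n}\overline\sigma_k^2\in(0,\infty)$. Put $\Delta_n=\Delta(\sum_{k\le n}X_k/B_n)$.

\begin{theorem}\label{thInd}
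Let $r\in[0,1]$, $p\ge3$ and $0<\epsilon\le\epsilon_0$. Suppose that for every $k$,
$$
\Sbep[X_k]=\cSbep[X_k]=0,\qquad \underline\sigma_k^2=r\overline\sigma_k^2,\qquad
\Sbep[|X_k|^p]\le(\epsilon B_n)^{p-2}\overline\sigma_k^2 .
$$
Then $\Delta_n\le C\epsilon\Lambda(\log(1/\epsilon))$. In particular, $\Delta_n=O(n^{-1/2}\Lambda(\log n))$ for an i.i.d.\ sequence with $\Sbep[X_1]=\cSbep[X_1]=0$ and $\Sbep[|X_1|^p]<\infty$.
\end{theorem}

This is the independent case of Theorem \ref{thMain} below. The next theorem shows that the power of $\log n$ cannot be lowered for any $r>0$. The laws in it do not depend on $n$.

\begin{theorem}\label{thLow}
Let $0<r\le1$. There are i.i.d.\ sequences with $\Sbep[X_1]=\cSbep[X_1]=0$, $\Sbep[X_1^2]=1$ and $\cSbep[X_1^2]=r$ of each of the following kinds.
\begin{description}
\item[\rm (i)] $X_1$ is bounded, and $\Delta_n\ge c\sqrt{(\log n)/n}$ for all large $n$.
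\item[\rm (ii)] Provided $\gamma>6$: $\Sbep[|X_1|^3]<\infty$, and for all large $n$,
$$\Delta_n\ge c\,n^{-1/2}(\log n)^{1-3/\gamma}(\log\log n)^{-7}.$$
\end{description}
\end{theorem}

\section{Rate of convergence for martingale like sequences.}

Let $\mathscr H_0\subset\cdots\subset\mathscr H_n$ be subspaces of $\mathscr H$ which contain the constants and are closed under $C_{l,Lip}$ functions. Call $X$ integrable if $\Sbep[|X|]<\infty$, and say that $X\le Y$ in $L_1$ if $\Sbep[(X-Y)^+]=0$. As in Zhang (2016), the conditional expectation $\Sbep_k$ maps integrable elements of $\mathscr H$ to integrable elements of $\mathscr H_k$, and is only assumed to satisfy, for integrable variables,
\begin{description}
\item[\rm (a)] $\Sbep_k[X+Y]=X+\Sbep_k[Y]$ and $\Sbep_k[XY]=X^+\Sbep_k[Y]+X^-\Sbep_k[-Y]$ in $L_1$, if $X\in\mathscr H_k$;
\item[\rm (b)] $\Sbep[\Sbep_k[X]]=\Sbep[X]$.
\end{description}
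By Lemma 4.3 of that paper, $\Sbep_k$ is monotone and sub-additive in $L_1$. Put $\cSbep_k[X]=-\Sbep_k[-X]$.

Let $Z_k\in\mathscr H_k$ with $\Sbep[Z_k^2]<\infty$. Write $S_k=\sum_{i\le k}Z_i$ and $a_k=\Sbep_{k-1}[Z_k^2]$. For $\epsilon>0$ and $\rho\in[0,1]$, define
\begin{align*}
d_k={}&\big|ra_k-\cSbep_{k-1}[Z_k^2]\big|+\epsilon\big\{|\Sbep_{k-1}[Z_k]|+|\cSbep_{k-1}[Z_k]|\big\}\\
&+\big(\epsilon^{2-p}\,\Sbep_{k-1}[Z_k^2\wedge|Z_k|^p]-a_k\big)^+,\\
D={}&\Big|\sum_{k=1}^na_k-\rho\Big|+\sum_{k=1}^nd_k .
\end{align*}
The following is the main theorem.

\begin{theorem}\label{thMain}
Let $r,\rho\in[0,1]$, $p\ge3$ and $0<\epsilon\le\epsilon_0$. Then for every bounded $\varphi$ with $\Lip(\varphi)\le1$,
\begin{equation}\label{main}
\big|\Sbep[\varphi(S_n)]-\tE[\varphi(\sqrt\rho\,\xi)]\big|
\le C\epsilon\,\Lambda\Big(\log\frac1\epsilon\Big)+(2\|\varphi\|+1)\,\Capc(D>\epsilon^2).
\end{equation}
\end{theorem}

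\begin{remark}
Theorem 3.1 of Zhang (2016) follows from (\ref{main}). It assumes that, along an array, $\sum a_k\to\rho$ in capacity, and that the sums of
$$|ra_k-\cSbep_{k-1}[Z_k^2]|,\qquad |\Sbep_{k-1}[Z_k]|+|\cSbep_{k-1}[Z_k]|,\qquad \Sbep_{k-1}[(Z_k^2-\delta)^+]\quad(\delta>0)$$
tend to $0$ in capacity. By rescaling we may take $\rho\le1$. Since $z^2\wedge|z|^3\le\epsilon z^2+2(z^2-\epsilon^2/2)^+$, we get $\Capc(D>\epsilon^2)\to0$ for $p=3$ and each fixed $\epsilon$. Letting $\epsilon\to0$ gives convergence for bounded Lipschitz $\varphi$. This yields tightness, and hence convergence for bounded continuous $\varphi$.
\end{remark}

Let $\Delta_{p,r}(\epsilon)$ be the supremum of $\Delta(S_n)$ over all $n$, all spaces and all sequences with $\rho=1$ and $D=0$. The moment term in $D$ vanishes whenever $\Sbep_{k-1}[|Z_k|^p]\le\epsilon^{p-2}a_k$, so $\epsilon$ plays the role of $n^{-1/2}$.

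\begin{theorem}\label{thSharp}
For every $r\in[0,1]$, as $\epsilon\to0$,
$$
\Delta_{3,r}(\epsilon)=\epsilon\Big(\log\frac1\epsilon\Big)^{\theta(r)+o(1)},\qquad
\theta(r)=\max\Big\{\frac12,\ 1-\frac3{\gamma(r)}\Big\}.
$$
If $r>0$, and $p>3$ or $\gamma<6$, then $\Delta_{p,r}(\epsilon)\asymp\epsilon\sqrt{\log(1/\epsilon)}$. Also, $\Delta_{3,0}(\epsilon)\asymp\epsilon\log(1/\epsilon)$.
\end{theorem}

\begin{remark}
When $p=3$ and $6\le\gamma<\infty$, our upper and lower bounds differ by a power of $\log\log(1/\epsilon)$. When $r=0$, the lower bound uses dependent summands and $p=3$; we do not claim that the logarithm is needed for independent summands or for $p>3$. Rates in the functional central limit theorem are not considered here.
\end{remark}

\section{Inequalities for the G-heat equation.}

In this section and the next, $\varphi$ is bounded, $\Lip(\varphi)\le1$, $u(t,x)=P_t\varphi(x)$ and $w=u_t$. By (\ref{control}),
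\begin{equation}\label{ulip}
|u(t,x)-u(s,y)|\le|\sqrt t-\sqrt s|+|x-y| .
\end{equation}
The number $\epsilon$ is small, $L=\log(1/\epsilon)$, $\Lambda=\Lambda(L)$, and
$$g(z)=\tfrac12\big\{z^2+\epsilon^{2-p}(z^2\wedge|z|^p)\big\}.$$
We shall often use
\begin{equation}\label{g}
z^2\wedge|z|^{2+\nu}\le2\epsilon^\nu g(z)\quad(0\le\nu\le1),\qquad
g(\kappa z)\le(\kappa^2\vee\kappa^p)g(z)\quad(\kappa\ge0).
\end{equation}
Distances and H\"older seminorms $[\cdot]_\alpha$ in the $(t,x)$-plane refer to the metric $|t-s|^{1/2}+|x-y|$. We write $\mathcal Q_h(t,x)=(t-h^2,t]\times(x-h,x+h)$.

\begin{lemma}\label{lemReg}
Let $r>0$. The following hold for every sufficiently small $\alpha>0$.
\begin{description}
\item[\rm (1)] A viscosity solution of $v_t=G(v_{xx})+f$ in $\mathcal Q_2$ satisfies
$$\|v\|_{C^{1+\alpha/2,2+\alpha}(\mathcal Q_1)}\le C\big(\|v\|_{L^\infty(\mathcal Q_2)}+\|f\|_{C^{\alpha/2,\alpha}(\mathcal Q_2)}\big).$$
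\item[\rm (2)] If $|w|\le m$ on a cylinder $\mathcal Q_{2h}\subset\{t>0\}$, then on $\mathcal Q_h$,
$$|w_x|\le\frac{Cm}h,\qquad [w_x]_\alpha\le\frac{Cm}{h^{1+\alpha}},\qquad
|w(t,x)-w(s,x)|\le\frac{Cm|t-s|^{(1+\alpha)/2}}{h^{1+\alpha}} .$$
\end{description}
\end{lemma}

Part (1) is the interior Schauder estimate for convex equations; see Wang (1992). Part (2) is proved in Appendix A. Fix such an $\alpha$, with $\alpha\le p-3$ if $p>3$. By (\ref{ulip}) and part (2), for $t/2\le s\le t$,
\begin{equation}\label{glob}
\begin{gathered}
|w|\le\frac1{2\sqrt t},\qquad |u_{xx}|\le\frac1{r\sqrt t},\qquad |w_x|\le\frac Ct,\qquad
[w_x(t,\cdot)]_\alpha\le Ct^{-1-\alpha/2},\\
|w(t,x)-w(s,x)|\le C|t-s|^{(1+\alpha)/2}t^{-1-\alpha/2}.
\end{gathered}
\end{equation}
Note that $u_{xx}=G^{-1}(w)$, where $G^{-1}$ has slopes $2$ and $2/r$. The global Lipschitz bound $C/t$ is the estimate of Song (2026). To go further we keep track of the local size of $w$. For $R\ge2$, let
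$$
M_R(t,x)=\sqrt t\,\sup\big\{|w(s,y)|:\ t/8\le s\le t,\ |y-x|\le R\sqrt t\big\}\le2 .
$$
Define
$$
H(t,x)=M_2(t,x)\quad\text{if }p>3,\qquad
H(t,x)=\sum_{i\ge0}\sum_{k\ge1}4^{-i}8^{-k}M_{2^k}(4^it,x)\quad\text{if }p=3 .
$$
By (\ref{glob}), $M_R$ has Lipschitz constant at most $CR/\sqrt t$ on $[t/2,t]\times\mathbb R$ in the above metric. Hence $H$ is bounded and has Lipschitz constant at most $C/\sqrt t$ there.

\begin{lemma}\label{lemTaylor}
Let $r>0$ and $\epsilon^2\le t\le2$. The remainder
$\mathcal R=u(t,x+z)-u(t,x)-u_x(t,x)z-\frac12u_{xx}(t,x)z^2$ satisfies
$$|\mathcal R|\le C\big\{\epsilon H(t,x)/t+\epsilon t^{-1/2}+\epsilon^{1+\alpha}t^{-1-\alpha/2}\big\}g(z).$$
\end{lemma}

{\bf Proof.} We always have $|\mathcal R|\le Cz^2/\sqrt t$. This settles the case $|z|>1$, where $z^2\le2\epsilon g(z)$. It also settles the case $p>3$, $\sqrt t<|z|\le1$, where $z^2\le2(\epsilon/\sqrt t)^{1+\alpha}g(z)$. In the other cases it is enough, by (\ref{g}), to show $|\mathcal R|\le C|z|^3H(t,x)/t$.

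Lemma \ref{lemReg} (2) gives $|w_x(s,y)|\le CM_2(t,x)/t$ for $t/4\le s\le t$ and $|y-x|\le\sqrt t$. This suffices if $|z|\le\sqrt t$. Now let $p=3$ and $2^{j-1}\sqrt t<|z|\le2^j\sqrt t$ with $j\ge1$. Put $\delta f=f(x+z)-f(x)-zf'(x)$. Then
$$\delta u(t,\cdot)=\delta u(4^jt,\cdot)-\sum_{i=1}^j\int_{4^{i-1}t}^{4^it}\delta w(s,\cdot)\,ds,$$
and therefore
$$|\delta u(t,\cdot)|\le C\sum_{i=1}^j\big\{2^i\sqrt t\,M_{2^{j-i+1}}(4^it,x)+|z|M_2(4^it,x)\big\}\le C|z|^3H(t,x)/t,$$
because $2^i8^{-j}=4^{-i}8^{-(j-i)}$. Finally, $z^2|u_{xx}(t,x)|\le C|z|^3M_2(t,x)/t$. $\Box$

\begin{lemma}\label{lemBall}
Let $r>0$ and $f(x)=(1-|x-y|/h)^+$. Then $-P_t(-f)\le C(h/\sqrt t)^\gamma$. For each $K\ge1$ there is $c_K>0$ such that $-P_t(-f)(x)\ge c_K(h/\sqrt t)^\gamma$ whenever $h\le\sqrt t$ and $|x-y|\le K\sqrt t$.
\end{lemma}

{\bf Proof.} After scaling to $h=1$, $y=0$, the upper bound follows from $f\le C\Phi$ and comparison. The lower bound follows from (\ref{selfsim}) when $h/\sqrt t$ is small, and then in general because $f$ increases with $h$. $\Box$

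\medskip
The next inequality is the source of the exponent $\theta(r)$.

\begin{theorem}\label{thMax}
Let $r>0$ and $\epsilon^2\le t_1\le T\le2$. For any control, put $Y(t)=\int_0^{T-t}\sigma_s\,dW_s$ and $\mathcal I=\ep\int_{t_1/16}^Tw^2(t,Y(t))\,dt$. Then
$$\ep\int_{t_1}^TH(t,Y(t))\,\frac{dt}t\le C\Lambda\,(1+\sqrt{\mathcal I}).$$
\end{theorem}

{\bf Proof.} Here $t$ is the remaining time. Let $\mathcal F(t)$ be the $\sigma$-field at time $T-t$.

{\em Step 1.} We show that if $K\ge1$, $R\ge2$ and $\tau=R^2t\le T$, then
\begin{equation}\label{step1}
M_{KR}(t,Y(\tau))^2\le C_KR^\gamma\,\ep\Big[\int_{t/16}^tw^2(s,Y(s))\,ds\,\Big|\,\mathcal F(\tau)\Big].
\end{equation}
The claim is scale invariant, so let $t=1$. Suppose that $m=M_{KR}(1,Y(\tau))>0$, and let it be attained at $(s_0,y_0)$. Put $\nu=1+\gamma/2$ and $h_i=2^{-i-3}$. If $\mathcal Q_{h_i}(s_i,y_i)$ contains a point where $|w|>2^\nu|w(s_i,y_i)|$, call it $(s_{i+1},y_{i+1})$ and continue. All these cylinders lie in $\{1/16<s\le1\}$, where $w$ is bounded, so the procedure stops at some $i$.

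Then $m'=|w(s_i,y_i)|\ge2^{i\nu}m$, and $|w|\le2^\nu m'$ on $\mathcal Q_{h_i}(s_i,y_i)$. By Lemma \ref{lemReg} (2), $|w|\ge m'/2$ on $\mathcal Q_{ch_i}(s_i,y_i)$. Also, $|y_i-Y(\tau)|\le KR+1$. By Lemma \ref{lemBall} and (\ref{control}), the conditional expectation in (\ref{step1}) is at least
$c_K(m')^2h_i^2(h_i/R)^\gamma\ge c_K'm^2R^{-\gamma}$.

{\em Step 2.} We show that for $t\le T$, $t'\ge t$ and $R\ge2$,
\begin{equation}\label{step2}
\ep M_R(t',Y(t))^2\le CR^\gamma I\{t'\le T\}\,\ep\int_{t'/16}^{t'}w^2(s,Y(s))\,ds+4\Big(1\wedge\frac{R^2t'}T\Big).
\end{equation}
Let $\tau_{-1}=t$ and $\tau_j=4^jR^2t'$ for $j\ge0$. Let $\bar j$ be the first $j$ with $\tau_j>T$. For $0\le j\le\bar j$, let $A_j$ be the event that $|Y(\tau_i)-Y(t)|>K\sqrt{\tau_i}$ for all $0\le i<j$.

Put $\zeta_i=|Y(\tau_i)-Y(\tau_{i-1})|/\sqrt{\tau_i}$. On $A_j$ we have
$$Kj\le\sum_{i<j}\sum_{l\le i}2^{l-i}\zeta_l\le2\sum_{l<j}\zeta_l .$$
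Since $\sigma^2\le1$, we have $\ep[e^{\zeta_i}|\mathcal F(\tau_i)]\le2e^{1/2}<4$. Hence, for a large fixed $K$,
$$\pr(A_j|\mathcal F(\tau_{j-1}))\le(4e^{-K/2})^j\le2^{-j(\gamma+2)} .$$
Considering the first $j$ with $|Y(\tau_j)-Y(t)|\le K\sqrt{\tau_j}$, we get
$$M_R(t',Y(t))^2\le\sum_{j<\bar j}I_{A_j}M_{(K+1)2^jR}(t',Y(\tau_j))^2+4I_{A_{\bar j}} .$$
Condition the $j$-th term on $\mathcal F(\tau_j)$, and apply (\ref{step1}) with $t'$ and $2^jR$. As $4^{-\bar j}\le1\wedge(R^2t'/T)$, this gives (\ref{step2}).

{\em Step 3.} Take $t'=4^it$ and $R=2^k$ in (\ref{step2}), and integrate against $dt/t$ over $[t_1,T]$. The result is at most $C(2^{k\gamma}\mathcal I+i+k)$. We have $\log(T/t_1)\le3L$ and $M_R\le2$. So the Cauchy--Schwarz inequality gives
$$
\ep\int_{t_1}^TM_{2^k}(4^it,Y(t))\frac{dt}t\le C(1+\sqrt{\mathcal I})\big(L\wedge2^{k\gamma/2}\sqrt L\big)+C\sqrt{(i+k)L}.
$$
For $p>3$, take $i=0$ and $k=1$. For $p=3$, sum with the weights $4^{-i}8^{-k}$. Splitting at $2^k=L^{1/\gamma}$ shows that $\sum_k8^{-k}(L\wedge2^{k\gamma/2}\sqrt L)\le C\Lambda$. $\Box$

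\medskip
When $r=0$, a time change in (\ref{control}) gives $u(t,x)=\sup_{\tau\le t}\ep\varphi(x+W_\tau)$, the supremum being over stopping times. Let $F=\{(t,x):u(t,x)=\varphi(x)\}$. This set is closed and contains $\{t=0\}$, and its sections $F_t$ decrease as $t$ increases. We use the standard facts that $u(t-s,x+W_s)$ is a supermartingale, that it is a martingale until $(t-s,x+W_s)$ enters $F$, and that $u$ is a smooth solution of $u_t=\frac12u_{xx}$ off $F$ (cf.\ Peskir and Shiryaev (2006)). Put $w=u_t$ off $F$ and $w=0$ on $F$. Then $0\le w\le1/(2\sqrt t)$ and $u(t,x)=\varphi(x)+\int_0^tw(s,x)\,ds$.

\begin{lemma}\label{lemDeg}
Let $r=0$. Then $w(t,x)\le C\dist((t,x),F)/t$, and
$$|w(t,x)-w(s,y)|\le C(|t-s|^{1/2}+|x-y|)/t,\qquad t/2\le s\le t .$$
For each $t>0$, $u_{xx}(t,\cdot)\le2w(t,\cdot)$ in distributions, with equality off $F_t$.
\end{lemma}

{\bf Proof.} Let $(t,x)\notin F$ and $(s_0,y_0)\in F$. For the first bound we may assume $t/2\le s_0\le t$: smaller $s_0$ are covered by $w\le1/(2\sqrt t)$, and larger ones can be replaced by $t$.

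Let $v(s,y)=u(s,y)-u(s-h,y)$, where $0<h<t/8$. Then $v=0$ on $F$, and $v(t-s,x+W_s)$ is a submartingale until the entrance time $\tau$ of $F$. So $v(t,x)\le Cht^{-1/2}\pr(\tau>3t/4)$. On the last event, $x+W$ avoids $y_0$ during $[t-s_0,3t/4]$. By the reflection principle, its probability is at most $Ct^{-1/2}\ep|x+W_{t-s_0}-y_0|$. Dividing by $h$ and letting $h\to0$ gives the first bound.

Let $\delta$ be the distance from $(t,x)$ to $(s,y)$, and let $2h\le\sqrt t$ be its distance to $F$. If $\delta\ge h/2$, both values of $w$ are at most $C\delta/t$. If $\delta<h/2$, apply the interior estimates for the heat equation on $\mathcal Q_h(t,x)$, where $w\le Ch/t$. This proves the second bound. The last assertion follows by letting $h\to0$ in $u(t+h,x)\ge\ep u(t,x+W_h)$. $\Box$

\section{Proofs of the upper bounds.}

\subsection{Reduction to a one-step inequality}

Following Zhang (2016), we run a function of $(t,x)$ along the clock $\sum a_k$. The smooth truncation and the partition of unity below are also taken from that paper.

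Let $100\epsilon^2\le t_*\le1/2$, let $K>0$, and let $e\ge0$ be non-increasing on $[t_*,2]$. We call bounded Lipschitz functions $U^+,U^-$ on $[t_*,2]\times\mathbb R$ \emph{barriers} if the following holds for each sign. Whenever $x\in\mathbb R$, $0\le a\le11\epsilon^2$ and $t_*+a\le t\le2$, there are numbers $|\beta|\le K$, $|q|\le K/\epsilon$ and $0\le b\le K/\epsilon$ such that, for all $z$,
\begin{equation}\label{barrier}
\pm\Big\{U^\pm(t-a,x+z)-U^\pm(t,x)-\beta z-\frac q2z^2+aG(q)\Big\}\le b\,(g(z)-a)+a\,e(t).
\end{equation}

\begin{lemma}\label{lemBar}
Let $T=\rho+t_*+3\epsilon^2$ and $\eta\ge\sqrt{t_*}$. Suppose that the barriers satisfy $|U^\pm-u|\le1$ everywhere, $|U^\pm-u|\le\eta$ for $t\le2t_*$, and $\pm(U^\pm-u)(T,0)\le\eta$. Then
$$|\Sbep[\varphi(S_n)]-u(\rho,0)|\le9K\epsilon+\int_{t_*}^2e(t)\,dt+5\eta+(2\|\varphi\|+1)\Capc(D>\epsilon^2).$$
\end{lemma}

{\bf Proof.} For real $\beta$ and $q$ we have, in $L_1$,
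\begin{equation}\label{moments}
\Sbep_{k-1}[\beta Z_k]\le\frac{|\beta|d_k}\epsilon,\quad
\Big|\Sbep_{k-1}\Big[\frac q2Z_k^2\Big]-a_kG(q)\Big|\le|q|d_k,\quad
\Sbep_{k-1}[g(Z_k)]\le a_k+d_k .
\end{equation}
From $z^2\le4\epsilon^2+\frac12\epsilon^{2-p}(z^2\wedge|z|^p)$ we get $0\le a_k\le8\epsilon^2+d_k$ in $L_1$. Replace $a_k$ by $a_k^+\wedge(8\epsilon^2+d_k)$, keeping $d_k$. Then (\ref{moments}) persists. The new value $D'$ of $D$ equals $D$ in $L_1$, so $\Capc(D'>2\epsilon^2)\le\Capc(D>\epsilon^2)$.

Next let $D_k=(\sum_{i\le k}a_i-\rho)^++\sum_{i\le k}d_i$ and $f_k=1\wedge(3-D_k/\epsilon^2)^+\in\mathscr H_{k-1}$. Replace $(Z_k,a_k,d_k)$ by $(f_kZ_k,f_k^2a_k,f_kd_k)$. By (a) and (\ref{g}), (\ref{moments}) still holds. Nothing is changed on $\{D'\le2\epsilon^2\}$, and now, everywhere,
$$0\le a_k\le11\epsilon^2,\qquad\sum a_k\le\rho+3\epsilon^2,\qquad\sum d_k\le3\epsilon^2 .$$
Let $S_k'$ be the new partial sums, and $t_k=T-\sum_{i\le k}a_i\ge t_*$.

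Fix a sign. The function $U=U^\pm\pm\int_{t_*}^te$ satisfies (\ref{barrier}) with $e=0$. For $y=(t,x,a)$, put $V(y,z)=U(t-a,x+z)-U(t,x)$, and let $Y=(t_{k-1},S'_{k-1},a_k)$. We claim that
\begin{equation}\label{claim}
\pm\Sbep_{k-1}[V(Y,Z_k)]\le3Kd_k/\epsilon\quad\text{in }L_1 .
\end{equation}
Given $\delta,N>0$, take a finite Lipschitz partition of unity $h_0,\ldots,h_m$ on the set of $y$ allowed in (\ref{barrier}). Choose it so that $h_0=0$ for $|x|\le N$ and, for $i\ge1$, $h_i$ is supported within distance $\delta$ of an allowed point $y_i$. By (a),
$$\Sbep_{k-1}[V(Y,Z_k)]=\sum_i\Sbep_{k-1}[h_i(Y)V(Y,Z_k)] .$$
This differs from $\sum_{i\ge1}h_i(Y)\Sbep_{k-1}[V(y_i,Z_k)]$ by at most $C'(\delta+h_0(Y))$, where $C'$ does not depend on $\delta$ or $N$.

Apply (\ref{barrier}) at $y_i$, and then (\ref{moments}). For the lower sign, use $\Sbep_{k-1}[X-X']\ge\Sbep_{k-1}[X]-\Sbep_{k-1}[X']$ with $X=qZ_k^2/2$. We obtain (\ref{claim}) up to an error $C''(\delta+h_0(Y))$ of the same kind. Since $\Sbep[h_0(Y)]\le\Sbep[|S'_{k-1}|]/N$, the claim follows.

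By (a), (b) and (\ref{claim}), the expectation of $U(t_k,S_k')\mp3K\epsilon^{-1}\sum_{i\le k}d_i$ is non-increasing in $k$ for the upper sign and non-decreasing for the lower sign. Hence
$$\pm\big(\Sbep[U^\pm(t_n,S_n')]-U^\pm(T,0)\big)\le9K\epsilon+\int_{t_*}^2e .$$
On $\{D'\le2\epsilon^2\}$ we have $S_n'=S_n$ and $t_n\le2t_*$, so $|U^\pm(t_n,S_n')-\varphi(S_n)|\le\eta+\sqrt{2t_*}$. Elsewhere this difference is at most $2\|\varphi\|+1$. Finally, $|u(T,0)-u(\rho,0)|\le\sqrt{2t_*}$. $\Box$

\medskip
For independent summands no conditional operators are needed. The $a_k,d_k,t_k$ are then constants, and one applies (\ref{barrier}) to $\Sbep[U(t_k,x+Z_k)]$ for each $x$. So Theorems \ref{thInd} and \ref{thMain} both follow once we find barriers as in Lemma \ref{lemBar} with $K\le C$ and $\eta+\int e\le C\epsilon\Lambda$.

\subsection{The case $r>0$}

Put $\lambda=\epsilon\Lambda$, $t_*=100\lambda^2/r^2$ and $t_0=\epsilon^2L^{4/\alpha}$. For small $\epsilon$ we have $\epsilon\le\lambda\le\epsilon L$ and $2t_*\le t_0$. In this subsection, $e=e(t)$ denotes constant multiples of
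$$
\epsilon t^{-1/2}+\epsilon^{1+\alpha}t^{-1-\alpha/2}+\lambda^2t^{-3/2}
+\epsilon^{1+\alpha}L^2(t\vee t_0)^{-1-\alpha/2}+\epsilon t^{-1}I\{t\le3t_0\}.
$$
On $[t_*,2]$ this function is non-increasing and at most $C/\epsilon$. Its integral is at most $C(\lambda+\epsilon\log L)\le C\lambda$.

{\em Step 1: gaining a term $\lambda w^2$.} We use the inf- and sup-convolutions (cf.\ Lasry and Lions (1986))
$$u^+(t,x)=\min_y\Big\{u(t,y)+\frac{(x-y)^2}{2\lambda}\Big\},\qquad
u^-(t,x)=\max_y\Big\{u(t,y)-\frac{(x-y)^2}{2\lambda}\Big\}.$$
They satisfy $|u^\pm-u|\le\lambda$. Let $y$ be an extremal point for $u^\pm(t,x)$; then $|x-y|\le\lambda$. Put $s=t-a$, $q_0=u_{xx}(s,y)$ and $\kappa=\pm\lambda q_0$, so that $|\kappa|\le1/10$. Using $y+(1-\kappa)z$ as a competitor for $u^\pm(s,x+z)$, we get
$$
\pm\{u^\pm(s,x+z)-u^\pm(t,x)\}\le\pm\Big\{u(s,y)-u(t,y)+\beta_1z+\frac{q_1}2z^2\Big\}+|\mathcal R| .
$$
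Here $\mathcal R$ is the Taylor remainder at $(s,y)$ for the increment $(1-\kappa)z$, and
\begin{align*}
\beta_1&=(1-\kappa)u_x(s,y)\pm\kappa(x-y)/\lambda,\\
q_1&=(1-\kappa)^2q_0\pm\kappa^2/\lambda=q_0\mp\lambda(1-\kappa)q_0^2 .
\end{align*}
The slopes of $G$ are at least $r/2$, and $|q_0|\ge2|w(s,y)|$. Therefore
$$\pm\{G(q_1)-G(q_0)\}\le-r\lambda w^2(s,y).$$
By (\ref{glob}), $|u(s,y)-u(t,y)+aG(q_0)|\le ae$. Replacing $y$ by $x$ changes $\lambda w^2$ and $\epsilon H/s$ by at most $C\lambda^2t^{-3/2}$. So Lemma \ref{lemTaylor} and (\ref{g}) give, for a constant $C_0$,
\begin{multline}\label{gain}
\pm\Big\{u^\pm(s,x+z)-u^\pm(t,x)-\beta_1z-\frac{q_1}2z^2+aG(q_1)\Big\}\\
\le C_0\epsilon\frac{H(s,x)}s\,g(z)-ar\lambda w^2(s,x)+e\,(g(z)+a).
\end{multline}

{\em Step 2: a corrector.} Define
\begin{align*}
f(t,x)&=\big(1\wedge(t/t_0-1)^+\big)\big\{C_0\epsilon H(t,x)/t-r\lambda w^2(t,x)\big\},\\
\Psi(t,x)&=\sup_\sigma\ep\int_0^tf\Big(t-s,\,x+\int_0^s\sigma\,dW\Big)ds .
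\end{align*}
Then $\Psi$ is a viscosity solution of $\Psi_t=G(\Psi_{xx})+f$, and $\Psi=0$ for $t\le t_0$. The times $t\le32t_0$ contribute at most $C\epsilon$ to $\Psi(T,0)$. For the other times, Theorem \ref{thMax} with $t_1=32t_0$ applies. Thus
\begin{equation}\label{psi}
\Psi(T,0)\le C\epsilon+\sup_{\mathcal I\ge0}\big\{C\lambda(1+\sqrt{\mathcal I})-r\lambda\mathcal I\big\}\le C\lambda .
\end{equation}

We have $|f|\le C\lambda/t$, so $|\Psi|\le C\epsilon L^2$ for $t\le2$. The Lipschitz constant of $f$ on $[t/2,t]\times\mathbb R$ is at most $C\lambda t^{-3/2}$. With $\bar t=t\vee t_0$, the scaled form of Lemma \ref{lemReg} (1) gives, on this strip,
$$
\bar t^{1/2}|\Psi_x|+\bar t\,(|\Psi_{xx}|+|\Psi_t|)+\bar t^{1+\alpha/2}([\Psi_{xx}]_\alpha+[\Psi_t]_\alpha)\le C\epsilon L^2 .
$$
So $\beta_2=\Psi_x(s,x)$ and $q_2=\Psi_{xx}(s,x)$ satisfy $|\beta_2|+\epsilon|q_2|\le C$. Taylor's formula and (\ref{g}) with $\nu=\alpha$ yield
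\begin{equation}\label{psistep}
\Psi(s,x+z)-\Psi(t,x)-\beta_2z-\frac{q_2}2z^2+aG(q_2)\le-af(s,x)+e\,(g(z)+a).
\end{equation}

{\em Step 3: the barriers.} Let $U^\pm=u^\pm\pm\Psi$, and take
$$\beta=\beta_1\pm\beta_2,\qquad q=q_1\pm q_2,\qquad b=C_0\epsilon H(s,x)/s+e .$$
Since $G$ is sub-additive, $\pm G(q)\le\pm G(q_1)+G(q_2)$. Also, $r\lambda w^2+f$ equals $C_0\epsilon H/s$ for $s\ge2t_0$, and is non-negative for $s<2t_0$. Adding (\ref{gain}) and (\ref{psistep}) therefore gives (\ref{barrier}), the last term of $e$ covering the range $s<2t_0$. By (\ref{psi}), the other hypotheses of Lemma \ref{lemBar} hold with $\eta=C\lambda$. $\Box$

\subsection{The case $r=0$}

Take $t_*=100\epsilon^2$ and $e(t)=C\epsilon/t$, so that $\int e\le C\epsilon L$. Let $t_*/2\le t\le3$, and write $w=w(t,x)$. Lemma \ref{lemDeg}, (\ref{g}) and $a|z|\le C\epsilon(a+z^2)$ give
\begin{equation}\label{deg}
\begin{split}
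|u(t-a,x+z)-u(t,x+z)+aw|&\le C\epsilon(a+g(z))/t,\\
\Big|2\int_0^z(z-y)w(t,x+y)\,dy-wz^2\Big|&\le C\epsilon g(z)/t .
\end{split}
\end{equation}
The function $z\mapsto u(t,x+z)-2\int_0^z(z-y)w(t,x+y)\,dy$ is concave. Let $\beta\in[-1,1]$ be a supergradient at $0$. Then $U^+=u$ satisfies (\ref{barrier}) with $q=2w$ and $b=C\epsilon/t$.

The lower barrier must allow for concave corners of $u$ on $F$. Let $d(t,x)=1\wedge\dist(x,F_t)$, which is lower semicontinuous and non-decreasing in $t$. Put
$$V=u-\delta\log(1+d/\delta),\qquad\delta=K_0\epsilon,$$
with a constant $K_0$ to be chosen. Write $d=d(t,x)$.

{\em Suppose that $d\ge\delta$.} For $|z|<d$ we use $u_{xx}=2w$. For $|z|\ge d$ we use $2|z|\le4\epsilon d^{-2}g(z)$ and $wz^2\le Cdz^2/t\le C\epsilon g(z)/t$. With (\ref{deg}), we get
\begin{equation}\label{deglow}
u(t-a,x+z)-u(t,x)\ge u_x(t,x)z+w(z^2-a)-4\epsilon d^{-2}g(z)-C\epsilon(a+g(z))/t .
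\end{equation}
If $d=1$, then $d(t-a,x+z)\le d$, so $V$ satisfies the lower inequality (\ref{barrier}) with $q=2w$ and $b=C\epsilon/t$.

If $d<1$, assume by symmetry that $x-d\in F_t$. Then $d(t-a,x+z)\le|d+z|$. For an absolute constant $C_1$,
$$-\log\frac{\delta+|d+z|}{\delta+d}\ge-\frac z{\delta+d}+\frac{z^2}{2(\delta+d)^2}-C_1\epsilon d^{-3}g(z).$$
This follows from Taylor's formula if $|z|\le d/2$, and from $\log(1+y)\le y$ otherwise. Multiply by $\delta$ and add to (\ref{deglow}). For $q=2w+\delta/(\delta+d)^2$ we have $G(q)\ge w+\delta/(8d^2)$. For $K_0=8(4+C_1)$ we have $4\epsilon d^{-2}+C_1\epsilon\delta d^{-3}\le\delta/(8d^2)$. So $V$ again satisfies the lower inequality (\ref{barrier}), now with $b=\delta/(8d^2)+C\epsilon/t\le C/\epsilon$.

{\em Suppose that $d<\delta$.} Then $w(s,x)\le C\delta/s$ for $s\le t$, and so
\begin{equation}\label{stay}
V(t-a,x)\ge V(t,x)-Ca\epsilon/t .
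\end{equation}

Now define
$$U^-(t,x)=\max_{s\ge t_*/2,\ y\in\mathbb R}\Big\{V(s,y)-\frac{(x-y)^2}\epsilon-(2\|\varphi\|+2)\frac{|s-t|}{\epsilon^2}\Big\}.$$
The function $V$ is upper semicontinuous, $2$-Lipschitz in $x$, and bounded by $\|\varphi\|+1$. So the maximum is attained at a point with $|s-t|\le\epsilon^2$ and $|x-y|\le2\epsilon$. Hence $U^-$ is bounded and Lipschitz, and $|U^--u|\le C\epsilon L$.

If $d(s,y)\ge\delta$, use $(s-a,y+z)$ as a competitor for $U^-(t-a,x+z)$. Then (\ref{barrier}) is inherited from $V$. If $d(s,y)<\delta$, use $(s-a,y)$. Then (\ref{stay}) gives (\ref{barrier}) with $\beta=-2(x-y)/\epsilon$, $q=-2/\epsilon$ and $b=0$, since $G(q)=0$. Lemma \ref{lemBar} applies with $\eta=C\epsilon L$. This completes the proofs of Theorems \ref{thInd} and \ref{thMain}. $\Box$

\section{Proofs of the lower bounds.}

In this section $n$ is large, $\epsilon=n^{-1/2}$, $a=1/n$ and $L=\log(1/\epsilon)$.

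\subsection{The laws and the test functions}

Let $r>0$, and let $\Theta$ be a family of finitely supported laws. Let $\mathscr H$ consist of the real functions of finitely many coordinates on $\mathbb R^{\mathbb N}$. Put $\Sbep=\sup_{\pr}\ep_{\pr}$, where under $\pr$ the law of each coordinate, given the preceding ones, lies in $\Theta$. The coordinates $X_k$ are then i.i.d.

Let $\eta$ have mean $0$ and take the values $(2/r)^{1/4}$ and $-(r/2)^{1/4}$. Then $\ep\eta^2=1$ and $\ep(\eta^+)^3=(2/r)\ep(\eta^-)^3$.
\begin{itemize}
\item For Theorem \ref{thLow} (i), $\Theta$ consists of the laws of $\pm\eta$ and $\pm\sqrt r\,\eta$. We restrict the coordinates to their supports.
\item For Theorem \ref{thLow} (ii), $\Theta$ consists of all finitely supported laws with mean $0$, variance in $[r,1]$ and third absolute moment at most $2+\ep|\eta|^3$.
\end{itemize}

Let $\varphi$ be bounded with $\Lip(\varphi)\le C$, and put $u(t,\cdot)=P_t\varphi$, $w=u_t$ and $e(t)=\epsilon^{1+\alpha}t^{-1-\alpha/2}$. For $t\in\mathbb T=\{a,2a,\ldots,1\}$, let
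$$\Gamma(t,x)=\Sbep[u(t-a,x+\epsilon X_1)]-u(t,x).$$
Let $t\ge2a$ and $|y|\le C\epsilon$, and write $w_x=w_x(t,x)$. By (\ref{glob}),
$$u_{xx}(t-a,x+y)\ge u_{xx}(t,x)+2(w_xy)^+-(2/r)(w_xy)^--Ce(t).$$
So if $|\sigma|\le1$ and $\sigma w_x\ge0$, the choice of $\eta$ gives
\begin{equation}\label{skew}
\ep u(t-a,x+\epsilon\sigma\eta)-u(t-a,x)\ge a\Big\{\frac{\sigma^2}2u_{xx}(t,x)+c|\sigma|^3\epsilon|w_x|-Ce(t)\Big\}.
\end{equation}
Also, $u(t-a,x)-u(t,x)\ge-aw(t,x)-Cae(t)$. Choosing $\sigma^2\in\{r,1\}$ with $\sigma^2u_{xx}/2=w$, we obtain
\begin{equation}\label{Gamma}
\Gamma(t,x)\ge a\{c\epsilon|w_x(t,x)|-Ce(t)\}.
\end{equation}
This holds for $t=a$ as well, since then all terms are $O(\epsilon)$ and $ae(a)=\epsilon$. Note that $\sum_{t\in\mathbb T}ae(t)\le C\epsilon$.

Put $Y(t)=\epsilon\sum_{k\le n(1-t)}X_k$, and let $\mathcal F(t)$ be generated by these $X_k$. Fix a $\pr$ which at every step attains the supremum in $\Gamma(t,Y(t))$ to within $\epsilon^3$. For any $\mathbb T'\subset\mathbb T$, telescoping gives
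\begin{equation}\label{tele}
\Sbep[\varphi(Y(0))]-u(1,0)\ge\sum_{t\in\mathbb T'}\ep\Gamma(t,Y(t))-C\epsilon .
\end{equation}
Likewise, $\ep[u(t,Y(t))|\mathcal F(s)]\ge u(s,Y(s))-C\epsilon$ for $t\le s$ in $\mathbb T\cup\{0\}$. The independent case of (\ref{main}), with $\rho=s-t$, gives
\begin{equation}\label{upper}
\ep[f(Y(t))|\mathcal F(s)]\le P_{s-t}f(Y(s))+C\Lip(f)\,\epsilon L
\end{equation}
for bounded Lipschitz $f$. So if $\tilde u(t,\cdot)=P_t\tilde\varphi$ with $\tilde\varphi$ bounded and $\Lip(\tilde\varphi)\le C$, then
\begin{equation}\label{pert}
\ep[(\tilde u-u)(t,Y(t))|\mathcal F(s)]\le(\tilde u-u)(s,Y(s))+C\epsilon L .
\end{equation}
Apply this to $\tilde u=u(t,x\pm\sqrt\epsilon)$, and to $\tilde u=u(t+\sqrt\epsilon,x)$ with $s=1$. Using (\ref{glob}), we find for $\epsilon^{1/4}\le t\le s$ that
\begin{equation}\label{mart}
\big|\ep[u_x(t,Y(t))|\mathcal F(s)]-u_x(s,Y(s))\big|\le C\epsilon^{1/4},\qquad \ep w(t,Y(t))\le C .
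\end{equation}

We next choose a profile. Let $\chi_0$ be smooth and even, equal to $1$ on $[-2,2]$, with $0<\chi_0\le1$ on $(-3,3)$ and $\chi_0=0$ elsewhere. We require $\chi_0(x)=\exp\{-1/(3-|x|)\}$ for $|x|$ slightly less than $3$. Let $0\le\chi_*\le1$ be smooth and supported in $[-h,h]$, with $h\le1/2$ and $\chi_*(0)=1$. Put
$$\chi=2\chi_*-\chi_0,\qquad\bar\chi=2\chi_*-\chi_0/2 .$$
We fix $h$ so small that
\begin{equation}\label{negative}
P_t\bar\chi\le0\quad\text{for all }t\ge1/16 .
\end{equation}
To see that this is possible, note first that $P_t\bar\chi(\pm1)\le-\frac12+8t\le0$ for $t\le1/16$, by Chebyshev's inequality. The maximum principle gives $P_{1/16}\bar\chi\le0$ for $|x|\ge1$. For $|x|\le1$, we have $P_{1/16}\bar\chi\le-\frac12+\frac1{32}+2\|P_{1/16}\chi_*\|$. The last norm tends to $0$ with $h$, by comparison with the supersolution $2(1+t/h^2)^{-r/2}\exp\{-x^2/(2t+2h^2)\}$.

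The test function is built by adding copies of $\chi$ at smaller and smaller scales, wherever the slope is not yet large. This is in the spirit of the construction of singular measures in Kahane (1969). Take $0<\delta\le1$, $J\ge6$ and $Q\ge2$. Let $\ell_j=Q^{-j}$, and let $N$ be the largest integer with $\ell_N\ge\epsilon^{1/10}$. Put $\varphi_0=0$ and, for $1\le j\le N$,
\begin{gather*}
A_j=\{y\in J\ell_j\mathbb Z:|\varphi_{j-1}'(y)|\le1\},\\
\psi_j(x)=\delta\ell_j\sum_{y\in A_j}\chi\Big(\frac{x-y}{\ell_j}\Big),\qquad\varphi_j=\varphi_{j-1}+\psi_j .
\end{gather*}
Let $\varphi=\varphi_N$. With constants independent of $\delta,J,Q$, we have
\begin{equation}\label{phi}
|\varphi_{j-1}''|\le\frac{C\delta}{Q\ell_j},\qquad|\varphi-\varphi_j|\le\frac{C\delta\ell_j}Q,\qquad
|u(t,\cdot)-\varphi_j|\le C\delta\Big(\frac{\ell_j}Q+\frac t{\ell_j}\Big).
\end{equation}
On the support of $\psi_j$, the definition of $A_j$ gives $|\varphi_j'|\le1+C\delta$. Elsewhere $\varphi_j'=\varphi_{j-1}'$. Hence $\Lip(\varphi)\le C$, and it is enough to bound the right side of (\ref{tele}) from below.

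By (\ref{phi}), we can fix $\kappa\in(0,r/100]$ and $Q_0$ such that, for $Q\ge Q_0$,
\begin{equation}\label{close}
|\varphi_{j-1}''|\le\frac\delta{2\ell_j},\qquad|u(t,\cdot)-\varphi_j|\le\frac{\delta\ell_j}{10}\quad\text{for }t\le\kappa\ell_j^2 .
\end{equation}
The sets $\mathbb T_j=\mathbb T\cap[\kappa\ell_j^2/2,\kappa\ell_j^2]$ are disjoint and lie in $[\epsilon^{1/4},1]$. Each has at least $c\ell_j^2/a$ points. We use (\ref{tele}) with $\mathbb T'=\bigcup_j\mathbb T_j$.

\subsection{Proof of Theorem \ref{thLow} (i)}

Take $J=6$ and $Q=Q_0$, so that $N\asymp L$. Let $\delta=c_1/\sqrt N$ with a small constant $c_1$. For $t\le2\ell_j^2$, (\ref{phi}) shows that $u$ differs from the tangent line of $\varphi_{j-1}$ at $x$ by at most $C\delta\ell_j$, within distance $2\ell_j$ of $x$. Subtracting this line preserves the equation. So Lemma \ref{lemReg} gives, for $\kappa\ell_j^2/2\le t\le2\ell_j^2$,
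\begin{equation}\label{local}
|u_x(t,\cdot)-\varphi_{j-1}'|\le C\delta,\qquad[w_x(t,\cdot)]_\alpha\le C\delta\ell_j^{-2-\alpha}.
\end{equation}

Let $s_j$ be the least element of $\mathbb T$ with $s_j\ge\ell_j^2$, and put $v_j=u_x(s_j,Y(s_j))$. By (\ref{phi}) and (\ref{local}), $|v_1|\le C\delta$ and
$$|v_{j+1}-v_j|\le C\delta\big(1+|Y(s_{j+1})-Y(s_j)|/\ell_j\big).$$
Together with (\ref{mart}), this gives $\ep v_j^2\le CN(\delta^2+\epsilon^{1/4})\le1/8$ if $c_1$ is small. So $|v_j|\le1/2$ with probability at least $1/2$. On this event, the point $y$ of $6\ell_j\mathbb Z$ nearest to $Y(s_j)$ belongs to $A_j$.

Let $y\in A_j$ and $t\in\mathbb T_j$. The values of $\chi$ at $-1,0,1,2$ are $-1,1,-1,-1$. By (\ref{close}), the second difference of $u(t,\cdot)$ with step $\ell_j$ is negative at $y$, and is at least $\delta\ell_j$ at $y+\ell_j$. Hence $w(t,\cdot)$ oscillates by at least $\delta/(2\ell_j)$ on $[y-\ell_j,y+2\ell_j]$. By (\ref{local}), $|w_x(t,\cdot)|\ge c\delta\ell_j^{-2}$ on a subinterval of length $c\ell_j$.

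Apply (\ref{upper}) to minus the tent function on this subinterval, and use Lemma \ref{lemBall}. On $\{|v_j|\le1/2\}$, the conditional probability given $\mathcal F(s_j)$ that $Y(t)$ lies in the subinterval is at least $c-C\epsilon L/\ell_j\ge c/2$. Thus $\ep|w_x(t,Y(t))|\ge c\delta\ell_j^{-2}$. By (\ref{Gamma}), the right side of (\ref{tele}) is at least $c\epsilon\delta N-C\epsilon\ge c\epsilon\sqrt L$. $\Box$

\subsection{Proof of Theorem \ref{thLow} (ii)}

Take $\delta=1$, $R=L^{1/\gamma}\log L$, $J=R\log R$ and $Q=R^{\gamma+2}$. Then $N\asymp L/\log L$.

{\em Step 1: the path rarely ends near $A_j$.} Let $\chi_1=(\log R)^{-5}|\chi'|+\chi_0/4$. Where $3-|x|\ge(\log R)^{-2}$, we have $|\chi'|\le C(\log R)^4\chi_0$. Elsewhere $|\chi'|\le R^{-\gamma}$. Hence $\chi+\chi_1\le\bar\chi+R^{-\gamma}I_{[-3,3]}$.

Put $f(x)=\ell_j\sum_{y\in A_j}\chi_1((x-y)/\ell_j)$. Let $s$ be the least element of $\mathbb T$ with $s\ge R^2\ell_j^2$. Applying (\ref{negative}) term by term in (\ref{control}) gives
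$$P_s(\psi_j+f)\le\ell_jR^{-\gamma}.$$
For any $x$, at most one term of $\psi_j$ has support within distance $(J/2-4)\ell_j$ of $x$. We bound it by Lemma \ref{lemBall}, and the others by the exponential martingale inequality:
$$P_s\psi_j(x)\ge-C\ell_jR^{-\gamma}-2\ell_je^{-cJ^2/R^2}\ge-C\ell_jR^{-\gamma}.$$
By (\ref{phi}), $P_s\varphi$ differs from $\varphi_{j-1}+P_s\psi_j$ by at most $C\ell_jR^2/Q=C\ell_jR^{-\gamma}$. The same holds for $P_s(\varphi+f)$ and $\varphi_{j-1}+P_s(\psi_j+f)$. So (\ref{pert}), with $\tilde\varphi=\varphi+f$ and $t=0$, gives $\ep f(Y(0))\le C\ell_jR^{-\gamma}$. Therefore
\begin{equation}\label{rare}
\begin{gathered}
\pr\big(\dist(Y(0),A_j)\le2\ell_j\big)\le CR^{-\gamma},\\
\ep\sum_{i\le N}|\psi_i'(Y(0))|\le CNR^{-\gamma}(\log R)^5\le C(\log L)^{4-\gamma}\to0 .
\end{gathered}
\end{equation}

{\em Step 2: long jumps to $A_j$.} Let $t\in\mathbb T_j$, $z_0=J\ell_j$ and $\vartheta=\epsilon/z_0$. Given $x$, choose $y_\pm\in J\ell_j\mathbb Z$ with $z_0\le\pm(y_\pm-x)<2z_0$. Let $\zeta$ have mean $0$ and take the values $y_\pm-x$. Its variance $m$ lies in $[z_0^2,4z_0^2]$.

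Let $\sigma^2\in\{r,1\}$ satisfy $\sigma^2u_{xx}(t,x)/2=w(t,x)$. Consider an increment which equals $\zeta$ with probability $\omega=\vartheta\sigma^2a/m\le\vartheta$, and equals $\epsilon\sigma'\eta$ otherwise. Here $(1-\omega)\sigma'^2=(1-\vartheta)\sigma^2$ and $\sigma'w_x\ge0$. This increment has variance $\sigma^2a$ and third absolute moment at most $\epsilon^3(2+\ep|\eta|^3)$. So, divided by $\epsilon$, it has a law in $\Theta$. With $\Xi=\ep u(t-a,x+\zeta)-u(t-a,x)$, (\ref{skew}) gives
\begin{equation}\label{jump}
\Gamma(t,x)\ge a\vartheta\{\sigma^2\Xi/m-w(t,x)\}-Cae(t).
\end{equation}
By (\ref{phi}), (\ref{close}) and $J^2/Q\to0$,
$$\Xi\ge\ep\psi_j(x+\zeta)-\psi_j(x)-\ell_j/2\ge-2\ell_j .$$

Now let $x=Y(t)$, and consider the event
$$\dist(Y(0),A_j)>2\ell_j,\qquad\sum_i|\psi_i'(Y(0))|\le\frac12,\qquad|Y(t)-Y(0)|\le\ell_j .$$
By (\ref{rare}) and Chebyshev's inequality, it fails with probability at most $\kappa+o(1)\le r/50$. On this event, $\psi_j(x)\le0$ and $|\varphi_{j-1}'(y_\pm)|\le\frac12+CJ/Q\le1$. So $y_\pm\in A_j$, and $\Xi\ge\ell_j/2$.

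The expectation of $\sigma^2\Xi/m$ is therefore at least $r\ell_j/(20z_0^2)\ge rQ/(20J^2)$, which tends to infinity. By (\ref{mart}), it dominates $\ep w(t,Y(t))$. Summing (\ref{jump}), we find that the right side of (\ref{tele}) is at least
$$c\epsilon NJ^{-3}-C\epsilon\ge c\epsilon L^{1-3/\gamma}(\log L)^{-7}.\qquad\Box$$

\subsection{Proof of Theorem \ref{thSharp}}

The upper bounds follow from Theorem \ref{thMain}. For $r>0$, the lower bounds follow from Theorem \ref{thLow}, whose normalized sequences have $D=0$ when the parameter in $D$ is at least $Cn^{-1/2}$. It remains to treat $r=0$, $p=3$.

Let $A=\{x:|x|\le\frac14-\sqrt\epsilon\}$ and $d=d(x)=\frac14-|x|$. For $x\in A$, let $\mu_x$ be the symmetric law with variance $a$ which gives total mass $(\epsilon/2d)^3$ to $\pm2d$, and the remaining mass to two points $\pm\epsilon'$. Then $\epsilon'\le\epsilon$. For $x\notin A$, let $\mu_x$ be uniform on $\{\pm\epsilon\}$.

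Define the operators $\Sbep_k$ on functions of $Z_1,\ldots,Z_n$ by backward recursion, allowing for $Z_k$ the two conditional laws $\mu_{S_{k-1}}$ and the point mass at $0$. Then $a_k=a$, $\cSbep_{k-1}[Z_k^2]=0$ and $\Sbep_{k-1}[|Z_k|^3]\le2\epsilon a$. So $D=0$ with parameter $2\epsilon$.

Fix any selection $\pr$ of these conditional laws. Let $\tau$ be the first $k$ with $S_k\notin A$, and put
$$I_0=\ep\sum_{k\le\tau\wedge n}aI\{Z_k=0\},\qquad I_1=\ep\sum_{k\le\tau\wedge n}\frac{aI\{Z_k\ne0\}}{d(S_{k-1})^2}.$$
With $\beta=1-2\pi^2a$, the process $\beta^{-k}|\cos2\pi S_k|$ is a submartingale. From $x\in A$, a zero step increases it by at least $a\sqrt\epsilon$. A step with law $\mu_x$ increases it in mean by at least $(\epsilon/2d)^3\sin2\pi d\ge\epsilon a/(2d^2)$. The latter follows from $|y|=y+2y^-$, because the outward long jump lands where the cosine is $-\sin2\pi d$. Hence
\begin{equation}\label{cos}
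\ep|\cos2\pi S_n|\ge\beta^n(1+\sqrt\epsilon\,I_0+\epsilon I_1/2).
\end{equation}

Since $|S_{\tau\wedge n}|\le1/2$, we have $\pr(\tau>n)\le\ep S_{\tau\wedge n}^2+I_0\le\frac14+I_0$. Next let $f(x)=-\log\max\{\frac1{16}-x^2,\epsilon\}$. Then $0\le f\le L$, and $f\ge L/2$ off $A$. From $x\in A$, a step with law $\mu_x$ increases $f$ in mean by at most $Ca/d^2+(\epsilon/2d)^3L\le Ca/d^2$. So $CI_1\ge\frac L2\pr(\tau\le n)-\log16$.

Thus either $I_0\ge1/4$ or $I_1\ge cL$. In both cases, (\ref{cos}) gives $\ep|\cos2\pi S_n|\ge e^{-2\pi^2}+c\epsilon L$, uniformly in $\pr$. On the other hand, stopping $W$ at $\pm\frac14$ in (\ref{control}) gives $\tE[-|\cos2\pi\xi|]\ge-e^{-2\pi^2}$. Therefore $\Delta(S_n)\ge c\epsilon L$. $\Box$

\appendix
\section*{Appendix}

\section{Interior estimates for the time derivative.}

{\bf Proof of Lemma \ref{lemReg} (2).} We use the classical argument for one space variable (cf.\ Kruzhkov (1967)). By scaling, let $h=m=1$. By part (1), $u$ is a classical solution. For small $\delta>0$, the function $v=(u(t,x)-u(t-\delta,x))/\delta$ satisfies $|v|\le1$ and $v_t=kv_{xx}$ on $\mathcal Q_{3/2}$, with a measurable coefficient $k\in[r/2,1/2]$. So $v_x$ is a weak solution of $(v_x)_t=(k(v_x)_x)_x$.

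Let $d=d(t,x)$ be the largest radius with $\mathcal Q_d(t,x)\subset\mathcal Q_{3/2}$, and put $N=\sup d|v_x|<\infty$. The De Giorgi--Nash theorem gives $[v_x]_\alpha\le CNd^{-1-\alpha}$ on $\mathcal Q_{d/4}(t,x)$. Comparing $v_x(t,x)$ with a difference quotient of step $\kappa d$ gives $N\le2/\kappa+CN\kappa^\alpha$ for $0<\kappa<1/4$. Hence $N\le C$, and $|v_x|+[v_x]_\alpha\le C$ on $\mathcal Q_{5/4}$.

Now let $(s,x),(t,x)\in\mathcal Q_1$ with $s<t$, and put $\eta=\sqrt{t-s}$. On the parabolic boundary of $\{(t',y):s\le t'\le t,\ |y-x|\le1/4\}$ we have
$$|v(t',y)-v(s,x)-v_x(s,x)(y-x)|\le C\big\{\eta^{1+\alpha}+\eta^{\alpha-1}\big((y-x)^2+t'-s\big)\big\}.$$
The right side is a supersolution, so the inequality holds inside as well. This gives $|v(t,x)-v(s,x)|\le C\eta^{1+\alpha}$. Letting $\delta\to0$ completes the proof. $\Box$

\section{Bounds for the anomalous exponent.}

The bound $\gamma\le1/r$ in (\ref{gammabounds}) is in Section 3 of Armstrong and Trokhimtchouk (2010), whose exponent $\alpha^-$ is $\gamma/2$. For the other bound, suppose that $\nu=1/(2\sqrt r)-1>0$. Let $f(y)=1-\nu y^2$ for $y^2\le1/(1+\nu)$. Beyond this range, let $f$ be the multiple of $|y|^{-2\nu}$ that makes it continuous. Then $f$ is positive and $C^1$.

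In the inner region, $f''+yf'+\nu f\le0$. In the outer region,
$$rf''+yf'+\nu f\le\nu f\{2r(2\nu+1)(\nu+1)-1\}\le0 .$$
So $-t^{-\nu/2}f(x/\sqrt t)$ is a viscosity subsolution of the G-heat equation. Hence $-P_t(-f)(0)\le(1+t)^{-\nu/2}$. Applying (\ref{selfsim}) to a compactly supported minorant of $f$ gives $\gamma\ge\nu$. $\Box$

\end{document}
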